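\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title{A Short Proof of the Twisted Formality Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Mathematics Subject Classification} 2020.
Primary: 53D55; Secondary: 16E40, 13N10.}
\keywords{$\mathrm{L}_{\infty}$ morphisms, twisting, formality.}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Tp}{\mathcal{T}_{\mathrm{poly}}}
\newcommand{\Dp}{\mathcal{D}_{\mathrm{poly}}}
\newcommand{\sT}{\mathsf{T}}
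\newcommand{\sD}{\mathsf{D}}
\newcommand{\Linf}{\mathrm{L}_{\infty}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\DIM}{\mathsf{Dir}\,\mathsf{Inv}\,\mathsf{Mod}\,\K}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{abstract}
We give a short proof of Yekutieli's theorem that the formality
morphism of Kontsevich, extended over a complete DG algebra and
twisted by a Maurer-Cartan element, is an $\Linf$ quasi-isomorphism.
The complete tensor products in the theorem are ordinary tensor
products with one ring of power series, and the rest of the proof is
linear algebra with finite sums.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Fix a field $\K$ with $\mathbb{R} \subset \K$, and variables
$\bt = (t_1, \ldots, t_n)$. Kontsevich \cite{Ko} constructed an
$\Linf$ morphism
\[ \U : \Tp(\K[\bt]) \to \Dp(\K[\bt]) \]
from the DG Lie algebra of poly derivations to that of poly
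differential operators. In order to quantize algebraic varieties,
Yekutieli extended $\U$ to power series with coefficients in a DG
algebra, and then twisted it. We give a new proof of his result
\cite[Theorem 0.1]{Ye}, in the following form.

\begin{thm} \label{thm:main}
Let $A = \bigoplus_{i \in \mathbb{Z}} A^i$ be a complete
super-commutative associative unital DG algebra in $\DIM$, and let
\[ \U_A : A \hot \Tp(\K[[\bt]]) \to A \hot \Dp(\K[[\bt]]) \]
be the continuous $A$-multilinear extension of $\U$. Let
$\omega \in A^1 \hot \Tp^0(\K[[\bt]])$ satisfy the Maurer-Cartan
equation, and put
$\omega' := (\partial^1 \U_A)(\omega) \in A^1 \hot \Dp^0(\K[[\bt]])$.
Then:
\begin{enumerate}
\item $\omega'$ satisfies the Maurer-Cartan equation.
\item The sums
\[ (\partial^j \U_{A, \omega})(\alpha) := \sum_{k \geq 0}
\tfrac{1}{k!} (\partial^{j+k} \U_A)(\omega^k \wedge \alpha) ,
\qquad j \geq 1 , \]
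are finite, and they are the Taylor coefficients of a continuous
$A$-multilinear $\Linf$ morphism
\[ \U_{A, \omega} : \big( A \hot \Tp(\K[[\bt]]) \big)_{\omega} \to
\big( A \hot \Dp(\K[[\bt]]) \big)_{\omega'} . \]
\item $\U_{A, \omega}$ is a quasi-isomorphism. In fact
$\partial^1 \U_{A, \omega}$ is a homotopy equivalence, with
continuous $A$-linear inverse and homotopies.
\end{enumerate}
\end{thm}

The statement in \cite{Ye} has $1/(j+k)!$ where we have $1/k!$. This
is a misprint. The factor in the definition of the twist
\cite[Definition 3.20]{Ye}, on which the proof there rests, is $1/k!$,
and with the other factor the theorem is false already for $\omega = 0$
(Remark \ref{rem:misprint}). Apart from this correction, Theorem
\ref{thm:main} contains the original. It also allows $A$ to have
negative degrees, and it adds the second sentence of (3).

The proof rests on one observation, made in Sections \ref{sec1} and
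\ref{sec2}. The two DG Lie algebras are the {\em ordinary} tensor
products $B \otimes \sT$ and $B \otimes \sD$, where $B$ is a ring of
power series over $A$, and $\sT$ and $\sD$ consist of operators with
constant coefficients. All the topology resides in $B$, so every
linear map of $\sT$ or $\sD$ acts continuously. All the homological
algebra resides in $\sT \to \sD$, which is a quasi-isomorphism by a
dimension count. And $\sD$ is bounded below, which makes each series
we meet a finite sum. Section \ref{sec3} shows that the twisting
identity for finite sums is the binomial formula. Section \ref{sec4}
finishes the proof by inverting one unipotent operator.

No result of \cite{Ye} is used. We quote Kontsevich's construction,
which is needed to state the theorem, and the bar and Koszul
resolutions of $\K$ over $\K[\bt]$.

Let us compare with earlier work. The proof in \cite{Ye} uses modules
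of principal parts, formally \'etale base change, complete bar
complexes, group-like elements in coalgebras, a deformation parameter
with its artinian truncations, and a spectral sequence. The shortest
alternative we know goes through the general twisting procedure of
Dolgushev \cite[Section 2.3]{Do}; see also \cite[Section 7]{VdB} and,
for the filtered version, \cite[Section 3.2]{EK}. There one filters by
the degree in $A$, conjugates a coalgebra homomorphism by
$\exp(\omega)$, and applies a comparison theorem for filtered
complexes. One must still supply a Hochschild-Kostant-Rosenberg
theorem that survives the functor $A \hot -$. The proof below needs
neither coalgebras nor a comparison theorem, and it uses the
Hochschild-Kostant-Rosenberg theorem only for constant coefficients.

The individual devices have precedents. Proposition \ref{prop:twist}
is the twisting formula of \cite[Proposition 2]{Do}, with nilpotence
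replaced by finiteness. Our verification of it spells out Kontsevich's
picture of an $\Linf$ morphism as a map of formal manifolds, in which
twisting moves the base point, and it may well be folklore. Computing
Hochschild cohomology through constant coefficients goes back to
\cite{Ve, CGD}, and is developed in \cite{DESW}. Proposition
\ref{prop:hkr} is classical; cf.\ \cite[Theorem XVIII.7.1]{Ka}.
Perturbing the contraction of a mapping cone is a standard trick; cf.\
the appendix of \cite{BHP}. What we contribute is the reduction to the
ring $B$ for an arbitrary complete $A$, and the proof that results.

\section{Power Series as Coefficients} \label{sec1}

Unadorned tensor products are over $\K$, and $\pm$ denotes the Koszul
sign. We start by recalling the terminology of \cite[Section 1]{Ye}.

An {\em inv module} is a $\K$-module $M$ with a descending chain of
submodules $\F^i M$, $i \in \mathbb{N}$, regarded as neighborhoods of
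$0$. A {\em dir-inv module} is a $\K$-module $M$ with a directed
family of submodules $\F_j M$, which we call its {\em pieces}. Each
piece is an inv module, and the inclusions between pieces are
continuous. A linear map is {\em continuous} if it sends every piece
continuously into some piece; this defines the category $\DIM$. The
module $M$ is {\em complete} if, up to isomorphism, its pieces are
complete (in particular separated) and their union is $M$. A graded
object is the direct sum of its components in this category. So each
piece lies in finitely many degrees, and the projections to the
components are continuous.

The pieces of $M \otimes N$ are the modules
$\F_j M \otimes \F_{j'} N$, with $i$-th neighborhood
\[ \F^i \F_j M \otimes \F_{j'} N + \F_j M \otimes \F^i \F_{j'} N . \]
The direct limit of their completions is $M \hot N$. We call a
multilinear map continuous if it induces a continuous map on the
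tensor product. This is the condition under which it passes to
completions, and it is how we read the term in \cite{Ye}. It is
preserved by finite sums, by composition, and by fixing an argument
that lies in a piece.

For a $\K$-module $W$, the $\bt$-adic dir-inv structure on
$\K[[\bt]] \otimes W$ has pieces $\K[[\bt]] \otimes W_0$, with
$W_0 \subset W$ finite dimensional, and neighborhoods
$(\bt)^{i+1} \otimes W_0$.

Let $A$ be as in Theorem \ref{thm:main}, with complete pieces whose
union is $A$. Define
\[ B := \bigcup\nolimits_j \F_j B \subset A[[\bt]] , \qquad
\F_j B := (\F_j A)[[\bt]] . \]
Let $\F^i \F_j B$ consist of the series whose coefficients in
$\bt$-degree $\leq i$ belong to $\F^i \F_j A$. We give $B \otimes W$
the pieces $\F_j B \otimes W_0$. Write $D_l := \partial / \partial t_l$,
and $D^{\mu} := D_1^{\mu(1)} \cdots D_n^{\mu(n)}$ for
$\mu \in \mathbb{N}^n$.

\begin{lem} \label{lem:B}
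$B$ is a graded subalgebra of $A[[\bt]]$ containing $A[\bt]$. Its
product, the differential $\dd_A$ and the derivations $D_l$ are
continuous operations on $B$. For any $W$,
\[ A \hot \big( \K[[\bt]] \otimes W \big) = B \otimes W . \]
\end{lem}

\begin{proof}
The product, the differential and the graded projections of $A$ send
pieces continuously into pieces. Modulo $(\bt)^{i+1}$, a product or a
derivative of series involves only their coefficients in $\bt$-degree
$\leq i+1$. This gives the first two assertions. The $i$-th quotient of
$\F_j A \otimes \K[[\bt]] \otimes W_0$ is
\[ (\F_j A / \F^i \F_j A) \otimes \big( \K[\bt] / (\bt)^{i+1} \big)
\otimes W_0 . \]
As $\F_j A$ is complete and $W_0$ is finite dimensional, the inverse
limit is $\F_j B \otimes W_0$. Now take the union over $j$ and $W_0$.
\end{proof}

\begin{dfn} \label{dfn:cc}
Let $W_1, \ldots, W_r, W$ be graded $\K$-modules. A homogeneous
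multilinear map
$\phi : \prod_l (\K[\bt] \otimes W_l) \to \K[\bt] \otimes W$
has {\em constant coefficients} if
\[ \phi(f_1 \otimes w_1, \ldots, f_r \otimes w_r) =
\sum\nolimits_{\bmu} D^{\mu_1} f_1 \cdots D^{\mu_r} f_r \otimes
c_{\bmu}(w_1, \ldots, w_r) \]
for some multilinear maps $c_{\bmu} : \prod_l W_l \to W$, almost all
of which vanish at any given $(w_1, \ldots, w_r)$. The same formula,
with $f_l \in B$ and with Koszul signs, defines a map
$\phi_B : \prod_l (B \otimes W_l) \to B \otimes W$.
\end{dfn}

\begin{lem} \label{lem:ext}
\begin{enumerate}
\item $\phi_B$ is the unique continuous $A$-multilinear extension of
$\phi$.
\item $\dd_A \phi_B(x_1, \ldots, x_r) =
\sum_l \pm \phi_B(x_1, \ldots, \dd_A x_l, \ldots, x_r)$.
\item A multilinear identity among composites of maps with constant
coefficients, written with Koszul signs, remains true when each $\phi$
is replaced by $\phi_B$.
\end{enumerate}
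\end{lem}

\begin{proof}
On given pieces $\phi_B$ is a finite sum of products of derivatives.
So it is $A$-multilinear, and it is continuous by Lemma \ref{lem:B}.
Each remaining assertion is an equality of two continuous multilinear
maps. The pieces $\F_j B \otimes W_0$ are separated, and polynomials
are dense in them, so it suffices to check on arguments $a_l y_l$ with
$a_l \in A$ and $y_l \in \K[\bt] \otimes W_l$. There $A$-multilinearity
forces the value
$\pm a_1 \cdots a_r \, \phi(y_1, \ldots, y_r)$. This gives (1). Part
(2) becomes the Leibniz rule in $A$, and (3) becomes the given identity
multiplied by $\pm a_1 \cdots a_r$.
\end{proof}

\section{Operators with Constant Coefficients} \label{sec2}

Let $C$ be $\K[\bt]$ or $\K[[\bt]]$. For $p \geq -1$, the module
$\Tp^p(C)$ is $\bigwedge_C^{p+1} \operatorname{Der}_{\K}(C)$, and
$\Dp^p(C)$ consists of the multilinear maps $C^{p+1} \to C$ that are
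differential operators of bounded order in each argument. The DG Lie
algebra $\Tp(C)$ has zero differential and the Schouten-Nijenhuis
bracket, and $\Dp(C)$ has the Hochschild differential and the
Gerstenhaber bracket \cite[Sections 3.4.2 and 4.6.1]{Ko}. For
$C = \K[[\bt]]$ both carry the $\bt$-adic dir-inv structure.

Let $V$ be the $\K$-span of $D_1, \ldots, D_n$, and $\mathrm{S} V$ its
symmetric algebra. Define graded modules $\sT$ and $\sD$, which vanish
in degrees below $-1$, by
\[ \sT^p := {\textstyle \bigwedge}^{p+1} V , \qquad
\sD^p := (\mathrm{S} V)^{\otimes (p+1)} \qquad (p \geq -1) . \]
The element $D^{\mu_1} \otimes \cdots \otimes D^{\mu_q}$ acts as
$(c_1, \ldots, c_q) \mapsto D^{\mu_1} c_1 \cdots D^{\mu_q} c_q$.

\begin{lem} \label{lem:symbol}
$\Tp(C) = C \otimes \sT$ and $\Dp(C) = C \otimes \sD$.
\end{lem}

\begin{proof}
An operator $C \to C$ of order $\leq d$ is determined by its values on
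the monomials of degree $\leq d$. Indeed, its $(d+1)$-fold commutators
with the $t_l$ vanish, so these values determine it on polynomials;
and it maps $(\bt)^{i+d}$ into $(\bt)^i$. The matrix
$(D^{\mu} \bt^{\nu})_{|\mu|, |\nu| \leq d}$ is triangular with
invertible diagonal. So any such values are taken by exactly one
operator $\sum_{|\mu| \leq d} f_{\mu} D^{\mu}$. Applying this in each
argument gives the second equality. The case $d = 1$ gives
$\operatorname{Der}_{\K}(C) = C \otimes V$, and hence the first.
\end{proof}

By the Leibniz rule both brackets have constant coefficients, with the
same formulas for both choices of $C$. Since $C$ is commutative, the
Hochschild differential is $C$-linear. By the Leibniz rule it preserves
$\sD$, so it has the form $1 \otimes \dd_{\sD}$. Define
$u : \sT \to \sD$ by
\[ u(v_1 \wedge \cdots \wedge v_q) := \tfrac{1}{q!}
\sum\nolimits_{\sigma \in \mathfrak{S}_q} \sgn(\sigma) \,
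v_{\sigma(1)} \otimes \cdots \otimes v_{\sigma(q)} . \]
Its values are derivations in each argument, and so they are cocycles.

\begin{prop} \label{prop:hkr}
The map $u : (\sT, 0) \to (\sD, \dd_{\sD})$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Put $P := \K[\bt]$. The pairing
$\langle \phi, c_1 \otimes \cdots \otimes c_q \rangle :=
\phi(c_1, \ldots, c_q)(0)$
identifies $\sD^{q-1}$ with the graded dual of $P^{\otimes q}$, for the
grading by polynomial degree. Up to a sign depending on $q$, the map
$\dd_{\sD}$ is the transpose of
\[ \begin{aligned}
b(c_1 \otimes \cdots \otimes c_q) := {} &
c_1(0) \, c_2 \otimes \cdots \otimes c_q
+ \sum_{l=1}^{q-1} (-1)^l c_1 \otimes \cdots \otimes c_l c_{l+1}
\otimes \cdots \otimes c_q \\
& + (-1)^q c_q(0) \, c_1 \otimes \cdots \otimes c_{q-1} .
\end{aligned} \]
This is the bar complex, whose $q$-th homology is
$\operatorname{Tor}^P_q(\K, \K)$. By the Koszul resolution, that space
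has dimension $\binom{n}{q}$; see \cite[Sections 4.5 and 8.6]{We}.
Thus $\dim \mathrm{H}^{q-1}(\sD) = \dim \sT^{q-1}$, and it remains to
see that $\mathrm{H}(u)$ is injective. For $I = (i_1 < \cdots < i_q)$
put
\[ D_I := D_{i_1} \wedge \cdots \wedge D_{i_q} , \qquad
z_I := \sum\nolimits_{\sigma} \sgn(\sigma) \,
t_{i_{\sigma(1)}} \otimes \cdots \otimes t_{i_{\sigma(q)}} . \]
The $t_i$ commute and vanish at $0$, so $b(z_I) = 0$, and $z_I$ pairs
to zero with coboundaries. Since
$\langle u(D_I), z_J \rangle = \delta_{IJ}$, the classes of the
$u(D_I)$ are linearly independent.
\end{proof}

\section{Twisting by the Binomial Formula} \label{sec3}

Let $\g$ be a DG Lie algebra, and let $s : \g \to \g[1]$ be the shift.
We write the differential and the bracket as maps of degree $1$ on
$\g[1]$, the second of them super-symmetric:
\[ Q_1(s \gamma) := - s \, \dd \gamma , \qquad
Q_2(s \gamma_1, s \gamma_2) := (-1)^{|\gamma_1|} s [\gamma_1, \gamma_2] . \]
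From here on $s$ is suppressed. An element $\omega \in \g^1$ has degree
$0$ in $\g[1]$, and its {\em Maurer-Cartan equation} reads
$Q_1(\omega) + \frac{1}{2} Q_2(\omega, \omega) = 0$. When this holds,
the twisted DG Lie algebra $\g_{\omega}$ is obtained by replacing $Q_1$
with $Q_1 + Q_2(\omega, -)$ and keeping $Q_2$.

Let $\g'$ be a second DG Lie algebra, with operations $Q'_1, Q'_2$. We
describe $\Linf$ morphisms by their Taylor coefficients, as in
\cite[Section 4.3]{Ko}.

\begin{dfn}
An {\em $\Linf$ morphism} $\Psi : \g \to \g'$ is a sequence of degree
$0$ maps $\partial^j \Psi : \mathrm{S}^j(\g[1]) \to \g'[1]$,
$j \geq 1$, with the following property. Combine them into one linear
map $\Psi : \mathrm{S}(\g[1]) \to \g'[1]$ with $\Psi(1) = 0$. Then for
every product $x = x_1 \cdots x_j$ of homogeneous elements of $\g[1]$,
\begin{equation} \label{eq:Linf}
\begin{aligned}
& Q'_1 \Psi(x) + \tfrac{1}{2} \sum_{I \sqcup J} \pm
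Q'_2 \big( \Psi(x_I), \Psi(x_J) \big) \\
& \qquad = \sum_a \pm \Psi \big( Q_1(x_a) \, x_{\hat{a}} \big)
+ \sum_{a < b} \pm
\Psi \big( Q_2(x_a, x_b) \, x_{\hat{a} \hat{b}} \big) .
\end{aligned}
\end{equation}
Here $(I, J)$ runs over the ordered pairs of complementary, possibly
empty, subsets of $\{ 1, \ldots, j \}$; $x_I$ is the product of the
$x_a$ with $a \in I$; hats mark omitted factors; and each sign comes
from reordering the $x_a$. We call $\Psi$ a quasi-isomorphism if
$\partial^1 \Psi$ is one, and continuous or $A$-multilinear if every
$\partial^j \Psi$ is.
\end{dfn}

The product $\omega^k x$ in $\mathrm{S}(\g[1])$ is what Theorem
\ref{thm:main} denotes by $\omega^k \wedge x$.

\begin{prop} \label{prop:twist}
Let $\Psi : \g \to \g'$ be an $\Linf$ morphism, and let
$\omega \in \g^1$ satisfy the Maurer-Cartan equation. Assume that for
each $x \in \mathrm{S}(\g[1])$ the sum
\[ \Theta(x) := \sum\nolimits_{k \geq 0} \tfrac{1}{k!}
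\Psi(\omega^k x) \]
is finite. Then $\omega' := \Theta(1)$ satisfies the Maurer-Cartan
equation, and the restrictions of $\Theta$ to $\mathrm{S}^j(\g[1])$,
$j \geq 1$, form an $\Linf$ morphism $\g_{\omega} \to \g'_{\omega'}$.
\end{prop}

\begin{proof}
Write (\ref{eq:Linf}) for the product $\omega^k x_1 \cdots x_j$, where
$j \geq 0$. Divide by $k!$ and sum over $k$. All sums are finite, and
$\omega$ contributes no signs because it has degree $0$.

On the left, $l$ copies of $\omega$ go into the first argument of
$Q'_2$ in $\binom{k}{l}$ ways, giving the weight
$\frac{1}{l!} \frac{1}{(k-l)!}$. On the right, $Q_1$ or $Q_2$ absorbs
zero, one or two copies of $\omega$ in $1$, $k$ or $\binom{k}{2}$ ways,
giving the weight $\frac{1}{k!}$, $\frac{1}{(k-1)!}$ or
$\frac{1}{2} \frac{1}{(k-2)!}$. The result is
\[ \begin{aligned}
& Q'_1 \Theta(x) + \tfrac{1}{2} \sum_{I \sqcup J} \pm
Q'_2 \big( \Theta(x_I), \Theta(x_J) \big)
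= \Theta \Big( \big( Q_1(\omega) + \tfrac{1}{2} Q_2(\omega, \omega)
\big) \, x \Big) \\
& \qquad + \sum_a \pm \Theta \Big( \big( Q_1(x_a) + Q_2(\omega, x_a)
\big) \, x_{\hat{a}} \Big)
+ \sum_{a < b} \pm
\Theta \big( Q_2(x_a, x_b) \, x_{\hat{a} \hat{b}} \big) .
\end{aligned} \]
The first term on the right is zero by hypothesis. For $j = 0$ what
remains is the Maurer-Cartan equation for $\omega'$. For $j \geq 1$ the
two terms with $I$ or $J$ empty add up to $Q'_2(\omega', \Theta(x))$,
and we have (\ref{eq:Linf}) for the twisted differentials.
\end{proof}

\section{The Twisted Kontsevich Morphism} \label{sec4}

We use the following facts about $\U$. That it is a quasi-isomorphism
is not among them.

\begin{thm}[Kontsevich] \label{thm:Ko}
The map $\U : \Tp(\K[\bt]) \to \Dp(\K[\bt])$ is an $\Linf$ morphism,
and:
\begin{enumerate}
\item[(i)] Each $\partial^j \U$ has constant coefficients.
\item[(ii)] $\partial^1 \U = 1 \otimes u$.
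\item[(iii)] $(\partial^j \U)(\xi_1 \cdots \xi_j) = 0$ for $j \geq 2$
and $\xi_1, \ldots, \xi_j \in \Tp^0(\K[\bt])$.
\end{enumerate}
\end{thm}

This is the theorem of \cite[Section 6.4]{Ko}. Property (i) is part of
the definition of $\partial^j \U$ as a weighted sum over graphs
\cite[Section 6.3]{Ko}. For (ii) see \cite[Section 4.6]{Ko}, and (iii)
is property P4 in \cite[Section 7]{Ko}. These are stated for smooth
functions on $\mathbb{R}^n$; by (i) they restrict to $\mathbb{R}[\bt]$,
and then extend linearly to $\K[\bt]$. Other sign conventions change
$u$ by a sign in each degree, which has no effect below.

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
Step 1: the extension.
By Lemmas \ref{lem:B} and \ref{lem:symbol},
\[ A \hot \Tp(\K[[\bt]]) = B \otimes \sT , \qquad
A \hot \Dp(\K[[\bt]]) = B \otimes \sD . \]
By Lemma \ref{lem:ext}(1), the shifted differentials are $\dd_A$ and
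$\dd_A + (Q'_1)_B$, the brackets are $(Q_2)_B$ and $(Q'_2)_B$, and
$\partial^j \U_A = (\partial^j \U)_B$. These maps satisfy
(\ref{eq:Linf}): the terms containing $\dd_A$ cancel by Lemma
\ref{lem:ext}(2), and the others by Lemma \ref{lem:ext}(3). So $\U_A$
is a continuous $A$-multilinear $\Linf$ morphism.

\medskip \noindent
Step 2: the twist.
We have $\omega \in B^1 \otimes \sT^0$. Take
$x_l \in B^{i_l} \otimes \sT^{p_l}$ for $1 \leq l \leq j$, where
$p_l \leq n - 1$. As a map of unshifted modules $\partial^{j+k} \U$ has
degree $1 - j - k$, so
\begin{equation} \label{eq:degree}
(\partial^{j+k} \U_A)(\omega^k x_1 \cdots x_j) \in
B^{k + \sum i_l} \otimes \sD^{1 - j - k + \sum p_l} .
\end{equation}
This module is zero when $k > j(n-2) + 2$. Hence Proposition
\ref{prop:twist} applies to $\U_A$. By (iii) and Lemma
\ref{lem:ext}(3), $(\partial^k \U_A)(\omega^k) = 0$ for $k \geq 2$, so
$\Theta(1) = (\partial^1 \U_A)(\omega) = \omega'$. The bound on $k$
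depends only on $j$ and $n$. Thus each $\partial^j \U_{A, \omega}$ is a
finite sum of continuous $A$-multilinear maps. This proves (1) and (2).

\medskip \noindent
Step 3: the quasi-isomorphism.
Let $Z$ be the mapping cone of $u : \sT[1] \to \sD[1]$. It is a bounded
below complex of vector spaces, and it is acyclic by Proposition
\ref{prop:hkr}. Choose a linear map $h : Z \to Z$ of degree $-1$ with
$\dd_Z h + h \dd_Z = 1$. The map $H := 1 \otimes h$ on $B \otimes Z$ is
continuous and $A$-linear.

The mapping cone of $\partial^1 \U_{A, \omega}$ is the DG $A$-module
$B \otimes Z$, with differential
\[ \dd = 1 \otimes \dd_Z + \delta . \]
By (ii), $\delta$ is made up of $\dd_A$, the brackets with $\omega$ and
$\omega'$, and the terms (\ref{eq:degree}) with $j = 1$ and $k \geq 1$.
Each of these raises the degree in $B$. Now
\[ \theta := \dd H + H \dd = 1 + \nu , \qquad
\nu := \delta H + H \delta , \]
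is a continuous $A$-linear map that commutes with $\dd$. The map $\nu$
preserves the total degree and raises the degree in $B$, so it lowers
the degree in $Z$. Therefore some power of $\nu$ vanishes on each
$B \otimes Z^p$, and $\theta$ has the continuous $A$-linear inverse
$\sum_r (-\nu)^r$. It follows that
\[ \dd (\theta^{-1} H) + (\theta^{-1} H) \dd = \theta^{-1} \theta = 1 . \]
So the cone is contractible. The matrix entries of $\theta^{-1} H$
supply a homotopy inverse of $\partial^1 \U_{A, \omega}$ and the two
homotopies. This proves (3).
\end{proof}

\begin{rem} \label{rem:misprint}
Here is why $1/k!$ cannot be replaced by $1/(j+k)!$. Take $A = \K$,
$\omega = 0$ and $n \geq 2$. The latter factor would give the Taylor
coefficients $\frac{1}{j!} \partial^j \U$. Let $\pi := D_1 \wedge D_2$,
so that $[\pi, \pi] = 0$. Equation (\ref{eq:Linf}) for $\U$ and
$x = \pi^2$ says that
\[ Q'_1 \big( (\partial^2 \U)(\pi^2) \big) +
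Q'_2 \big( u(\pi), u(\pi) \big) = 0 . \]
If this also held with $\frac{1}{2} \partial^2 \U$ in place of
$\partial^2 \U$, then the Gerstenhaber bracket $[u(\pi), u(\pi)]$ would
vanish. That is, the operation
$\{ f, g \} := D_1 f \, D_2 g - D_2 f \, D_1 g$ would be associative.
But $\{ \{ t_1^2, t_2 \}, t_2 \} = 2$, whereas
$\{ t_1^2, \{ t_2, t_2 \} \} = 0$.
\end{rem}

\end{document}
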